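\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\sfl}{\mathsf{L}}
\newcommand{\sfd}{\mathsf{D}}
\newcommand{\sft}{\mathsf{T}}
\newcommand{\sfw}{\mathsf{W}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\bigskip}
\numberwithin{equation}{section}

\title{$L^p$ Bernstein Estimates and Approximation by Spherical Basis
Functions with Free Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

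\begin{document}
\maketitle

\begin{abstract}
We prove a Bernstein inequality for spherical basis functions in which the
number of centers takes the place of their minimal separation. Let $g$ be a
linear combination of $N$ arbitrary shifts of a kernel of order $\beta>n/p'$
on the $n$-sphere, where $n\ge2$ and $1<p\le\infty$. If $\beta-n/p'$ is not
an integer, then for every $\gamma>0$ the norm of smoothness $\gamma$ of $g$
in $L^\tau$, $1/\tau=1/p+\gamma/n$, is at most $CN^{\gamma/n}\|g\|_p$. If
$\beta-n/p'$ is an integer, this is false, and we find the sharp substitute
among Besov norms. The inequality is one end of a scale of estimates whose
other end is the Bernstein inequality of Mhaskar, Narcowich, Prestin and
Ward. As an application, we determine exactly when approximation with free
centers is characterized by Besov spaces.
\end{abstract}

\section{Introduction}

A function on the unit sphere $\sph^n\subset\RR^{n+1}$ is often modeled by a
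\emph{network}
\[
g(x)=\sum_{\xi\in X}a_\xi\,\phi(x\cdot\xi),
\]
where $\phi$ is a spherical basis function (SBF) and $X\subset\sph^n$ is a
finite set of centers. We write $\calg_{\phi,X}$ for the space of these
networks, and $\Sigma_N$ for the union of the $\calg_{\phi,X}$ with
$|X|\le N$. If the function has singularities or other local features, the
centers should be allowed to crowd around them. The natural measure of cost
is then $N$.

Suppose that $\phi$ is a Green's function of order $\beta$, or a
perturbation of one. Mhaskar, Narcowich, Prestin and Ward
\cite[Theorem~6.1]{MNPW} proved that
\begin{equation}\label{old}
\|g\|_{H^p_\gamma}\le Cq^{-\gamma}\|g\|_p,\qquad
0<\gamma<\sigma:=\beta-n/p',
\end{equation}
where $q$ is the separation radius of $X$, $H^p_\gamma$ is a
Bessel-potential space and $1/p+1/p'=1$. They deduced inverse theorems for
quasi-uniform centers. Inequalities like (\ref{old}) have since been proved
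on manifolds \cite{Mh,HRW}, on $\RR^n$ \cite{Wa}, on bounded domains
\cite{HNRW,SL,We}, for scaled kernels \cite{Mi}, and for ReLU$^k$ networks
\cite{LMX}. All of these depend on the spacing of the centers. They
degenerate as soon as two centers approach each other, and so they give no
inverse theorem for $\Sigma_N$.

Direct theorems for free centers were obtained by DeVore and Ron \cite{DR},
for kernels on $\RR^n$ such as the surface splines. A converse calls for a
Bernstein inequality that depends on $N$ alone. Such inequalities are known
for univariate rational functions \cite{Pek}, for univariate splines
\cite{Pet}, and for wavelet sums \cite{DJP}. Kyriazis and Petrushev
\cite{KP} asked for one for the shifts and dilates of a smooth kernel, and
Nielsen \cite{Ni} has just shown that it fails for Gaussians and for
rational kernels in every dimension $n\ge2$. We know of no earlier positive
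result for a radial or zonal kernel with unrestricted centers in these
dimensions.

We have three goals. The first is to prove such an inequality for SBFs of
finite order. Let $n\ge2$ and $1<p\le\infty$. If $\sigma>0$ is not an
integer, then for \emph{every} $\gamma>0$
\begin{equation}\label{new}
\|g\|_{B^\gamma_{\tau,\tau}}\le CN^{\gamma/n}\|g\|_p,\qquad
g\in\Sigma_N,\quad \frac1\tau=\frac1p+\frac\gamma n .
\end{equation}
When $\tau\ge1$, the Besov norm may be replaced by that of $H^\tau_\gamma$.
More generally, let $q_\xi$ be half the distance from $\xi$ to the nearest
other center. Theorem~\ref{main} bounds the same norms by
\begin{equation}\label{scale}
C\Big(\sum_{\xi\in X}q_\xi^{-\theta r}\Big)^{1/r}\|g\|_p,\qquad
\gamma=\theta+\frac nr,\quad\frac1\tau=\frac1p+\frac1r,\quad
0\le\theta<\sigma .
\end{equation}
The case $r=\infty$ is (\ref{old}), and the case $\theta=0$ is (\ref{new}).
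Only the latter requires that $\sigma$ not be an integer.

The second goal is to show that this requirement cannot be dropped. When
$\sigma$ is an integer, (\ref{new}) fails already for $N=2\sigma$. It holds
with $B^\gamma_{\tau,w}$ on the left if and only if $w\ge p$
(Theorem~\ref{resonant}).

The third goal is to describe the functions that $\Sigma_N$ approximates at
a given rate. For $1<p<\infty$, we prove that the equivalence
\[
f\in B^\gamma_{\tau,\tau}\iff
\sum_{N\ge1}\frac1N\Big(N^{\gamma/n}\dist_{L^p}(f,\Sigma_N)\Big)^\tau<\infty
\]
holds if and only if $\gamma<\beta$ and $\sigma$ is not an integer
(Corollary~\ref{character}).

Section~\ref{background} fixes notation, and section~\ref{sbfs} describes the
SBFs that we treat. Section~\ref{approx} contains estimates for kernels and
for the approximation of potentials by networks. Section~\ref{stability}
contains the stability estimates, which are the heart of the paper. The
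theorems are stated and proved in section~\ref{theorems}.

\paragraph{Strategy} The proof of (\ref{old}) bounds the coefficients $a_\xi$
by $\|g\|_p$. No such bound is uniform when centers coalesce, so we do not
estimate single coefficients. Instead we test the measure
$\nu=\sum a_\xi\delta_\xi$ against smooth functions supported in a ball of
radius about $2^{-j}$ around $\xi$. This gives numbers $m(j,\xi)$ that control
the smoothness norms of $g$, and that are controlled by the maximal function
of $g$.

Apart from $O(N)$ \emph{principal} pairs $(j,\xi)$, the ball contains only
one tight cluster of centers, surrounded by an empty annulus. Along a run of
such scales, the $k$th moments of the cluster contribute to the normalized
quantity $2^{-j\sigma}m(j,\xi)$ in proportion to $2^{j(k-\sigma)}$. If
$k<\sigma$, this decays geometrically from the coarse end of the run. If
$k>\sigma$, it decays from the fine end. Thus only the principal pairs
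matter, unless $k=\sigma$ is possible.

\section{Background}\label{background}

\subsection{Notation for $\sph^n$}

Throughout, $n\ge2$, $\mu$ is surface measure, $|x-y|$ is the distance in
$\RR^{n+1}$, and levels $i,j,J$ are nonnegative integers. Functions and
measures on $\sph^n$ are real, and $\nu(\eta)=\int\eta\,d\nu$. We write
$|\cdot|_r$ for the $\ell^r$ (quasi-)norm. The Hardy--Littlewood maximal
operator on $\sph^n$ is $\calm$; it is bounded on $L^p$ for $1<p\le\infty$.
Constants may depend on $n$, $\phi$, the exponents and fixed cutoff
functions. They never depend on centers, coefficients or levels.

\paragraph{Centers and nets.} For $\xi\in X$, let $q_\xi$ be half the geodesic
distance from $\xi$ to $X\setminus\{\xi\}$, with $q_\xi=1$ if $|X|=1$. Thus
$q=\min q_\xi$. For $\xi\in\sph^n$ put
\[
B(j,\xi)=\{y\in\RR^{n+1}:|y-\xi|\le2^{1-j}\},\qquad
\chi_{j,\xi}(y)=\chi(2^j|y-\xi|).
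\]
Here $\chi\in C^\infty(\RR)$ is even, $0\le\chi\le1$, $\chi=1$ on $[0,1]$,
and $\chi=0$ on $[2,\infty)$.

A set is \emph{$2^{-j}$-separated} if its points are at least $2^{-j}$ apart.
A \emph{$2^{-j}$-net} of $Y\subset\sph^n$ is a maximal $2^{-j}$-separated
subset $\{\xi_1,\xi_2,\dots\}$ of $Y$. Every point of $Y$ is at distance less
than $2^{-j}$ from the net, and the balls $B(j,\xi_l)$ have bounded overlap.
Hence the functions
\[
\widetilde\chi_{j,\xi_l}=\chi_{j,\xi_l}\prod_{k<l}(1-\chi_{j,\xi_k})
\]
are supported in $B(j,\xi_l)$, sum to $1$ on $Y$, and satisfy
$|\partial^\alpha\widetilde\chi_{j,\xi_l}|\le C_\alpha2^{j|\alpha|}$. We fix
a $2^{-j}$-net $Z_j$ of the whole sphere for each $j$.

\paragraph{Majorants.} Let
\[
W_j(x,y)=2^{jn}(1+2^j|x-y|)^{-M},\qquad
\sfw_jf(x)=\int_{\sph^n} W_j(x,y)f(y)\,d\mu(y).
\]
We take $M$ so large that $M\min(1,\tau)>n$ for each of the finitely many
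exponents $\tau$ used in a given proof. We have
\begin{equation}\label{W1}
W_j(x,y)\le(1+2^j|y-z|)^MW_j(x,z),\qquad \sfw_j|f|\le C\calm f,
\end{equation}
and the $\sfw_j$ are uniformly bounded on $L^u$, $1\le u\le\infty$. If
$Z\subset\sph^n$ is $2^{-j}$-separated and $0<\tau\le\infty$, then
\begin{equation}\label{W2}
\begin{gathered}
\sum_{\zeta\in Z}(1+2^j|x-\zeta|)^{-M\min(1,\tau)}\le C,\\
\Big\|\sum_{\zeta\in Z}c_\zeta W_j(\cdot,\zeta)\Big\|_\tau
\le C2^{jn(1-1/\tau)}|c|_\tau .
\end{gathered}
\end{equation}
The first bound is a volume comparison. The second follows from
subadditivity of $t^\tau$ if $\tau\le1$, from the first bound if
$\tau=\infty$, and by interpolation otherwise.

\subsection{Spherical harmonics and smoothness spaces}

Let $\lambda_n=(n-1)/2$ and $\sfl=(\lambda_n^2-\Delta_{\sph^n})^{1/2}$. This
operator multiplies spherical harmonics of degree $\ell$ by
$\ell+\lambda_n\ge\frac12$. The projection onto these harmonics has the kernel
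\[
P_\ell(x\cdot y)=\frac{\ell+\lambda_n}{\lambda_n\omega_n}
P^{(\lambda_n)}_\ell(x\cdot y),\qquad\omega_n=\mu(\sph^n),
\]
where $P^{(\lambda)}_\ell$ is the ultraspherical polynomial.

Put $h(t)=\chi(2t)-\chi(4t)$ for $t>0$, and $\sfd_j=h(2^{-j}\sfl)$. Then $h$
is supported in $[\frac14,1]$ and $\sum_{j\ge0}\sfd_j=I$. For $\gamma>0$ and
$0<\tau,w\le\infty$, set
\[
\|f\|_{B^\gamma_{\tau,w}}=\big|(2^{j\gamma}\|\sfd_jf\|_\tau)_j\big|_w,\qquad
\|f\|_{F^\gamma_{\tau,w}}=\big\|\,|(2^{j\gamma}\sfd_jf)_j|_w\big\|_\tau .
\]
These define the Besov and, for $\tau<\infty$, the Triebel--Lizorkin spaces
on $\sph^n$ (cf.\ \cite{NPW2}). The integrability index comes first, unlike in
\cite{MNPW}, and $B^\gamma_{\tau,\tau}=F^\gamma_{\tau,\tau}$. For $\tau\ge1$
we also put $\|f\|_{H^\tau_\gamma}=\|\sfl^\gamma f\|_\tau$.

We call a sequence $\sft_j=h_j(2^{-j}\sfl)$ \emph{admissible} if the $h_j$
are smooth, are supported in $[\frac18,2]$, and have derivatives of each
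order bounded uniformly in $j$. We fix an admissible sequence
$\widetilde\sfd_j$ with $\widetilde\sfd_j\sfd_j=\sfd_j$.

\section{Spherical basis functions}\label{sbfs}

We say that $\phi=\sum_\ell\hat\phi(\ell)P_\ell$ has \emph{order} $\beta>0$ if
$\hat\phi(\ell)=\varphi(\ell+\lambda_n)$, where
$\varphi\in C^\infty(0,\infty)$ and
\begin{equation}\label{order}
|\varphi(t)|\ge ct^{-\beta},\qquad|\varphi^{(k)}(t)|\le C_kt^{-\beta-k},
\qquad t\ge\tfrac18,\quad k\ge0 .
\end{equation}
This is essentially the condition on masks used in \cite{Mh}. We allow
$\varphi$ to be complex between the points $\ell+\lambda_n$. Consequently,
finitely many $\hat\phi(\ell)$ can be changed to any nonzero real numbers
without affecting the order.

Put $\Phi=\varphi(\sfl)$. A network is then $g=\Phi\nu$ with
$\nu=\sum a_\xi\delta_\xi$. We use (\ref{order}) in the following way: if
$\sft_j$ is admissible, then so are
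\begin{equation}\label{closure}
2^{j\beta}\Phi\sft_j,\qquad2^{-j\beta}\Phi^{-1}\sft_j,\qquad
2^{-js}\sfl^s\sft_j\quad(s\in\RR).
\end{equation}

\paragraph{Green's functions} The kernel $G_\beta$, with
$\varphi(t)=t^{-\beta}$, has order $\beta$. So does the Mat\'ern-type kernel
with $\varphi(t)=(c^2+t^2)^{-\beta/2}$. The perturbations
$G_\beta+G_\beta*\psi$, $\psi\in L^1$, that are studied in \cite{MNPW} need not
satisfy (\ref{order}). We treat them in Remark~\ref{perturb}.

\paragraph{Thin-plate splines} These are $\pm(1-t)^s$, $s>-n/2$, with an extra
factor $\log(1-t)$ if $s$ is a nonnegative integer. For $\ell>s$, their
coefficients are a fixed nonzero multiple of
$\Gamma(\ell-s)/\Gamma(\ell+s+n)$; see \cite[\S3]{MNPW}. Stirling's formula in
a sector and Cauchy's estimates give (\ref{order}) for large $t$, with
$\beta=2s+n$. So these kernels have order $2s+n$, once a polynomial has been
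added, if necessary, to make the first few coefficients nonzero.

\medskip
From now on $\phi$ has order $\beta$, and $K$ is a fixed even integer with
$K>\beta+n+1$. Then $\sfl^K$ is a symmetric differential operator. For
$\eta\in C^\infty(\RR^{n+1})$ we have
$|\sfl^K\eta|\le C\max_{|\alpha|\le K}|\partial^\alpha\eta|$ at each point of
$\sph^n$.

\section{Approximation}\label{approx}

The lemmas in the first two subsections are versions of known results. We
prove them in the forms that we need.

\subsection{Kernels}

We start from a theorem of Narcowich, Petrushev and Ward
\cite[Theorem~3.5]{NPW1}, which is also stated in \cite[Theorem~4.1]{MNPW}.
If $\kappa\in C^k(\RR)$ is even and supported in $[-2,2]$,
$k\ge\max(2,n-1)$ and $0<\epsilon\le1$, then the kernel
$\Psi_{\epsilon,n}(x\cdot y)$ of $\kappa(\epsilon\sfl)$ satisfies
\begin{equation}\label{NPW}
|\Psi_{\epsilon,n}(\cos\vartheta)|\le
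C\epsilon^{-n}(1+\vartheta/\epsilon)^{-k},\qquad0\le\vartheta\le\pi .
\end{equation}
By the uniform boundedness principle, one may take
$C=C_{n,k}\|\kappa\|_{C^k}$.

\begin{lemma}\label{kernel}
Let $\sft_j$ be admissible. Its kernel $T_j(x,y)$ extends to a smooth function
on $\sph^n\times\RR^{n+1}$ such that
\[
|\partial_y^\alpha T_j(x,y)|\le C_\alpha2^{j|\alpha|}W_j(x,y).
\]
In particular, $|\sft_jf|\le C\sfw_j|f|\le C\calm f$.
\end{lemma}

\begin{proof}
Take $\kappa(t)=h_j(|t|)$ and $\epsilon=2^{-j}$. The identity
$\frac{d}{dt}P^{(\lambda)}_\ell=2\lambda P^{(\lambda+1)}_{\ell-1}$ gives
$\Psi_{\epsilon,n}'=2\pi\Psi_{\epsilon,n+2}$. Thus (\ref{NPW}) holds for
$\Psi^{(l)}_{\epsilon,n}$, with $\epsilon^{-n-2l}$ in place of
$\epsilon^{-n}$ and with $k$ as large as we please. Put $y'=y/|y|$,
$t(y)=x\cdot y'$, and
\[
T_j(x,y)=\chi\big(2^{j+2}(|y|-1)\big)\,\Psi_{\epsilon,n}(t(y)).
\]
On the support of the cutoff, $|y-y'|\le2^{-j-1}$, all derivatives of $t$ are
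bounded, and $|\nabla t|\le2|x-y'|$. Each term of
$\partial^\alpha[\Psi_{\epsilon,n}(t(y))]$ is $\Psi^{(l)}_{\epsilon,n}(t)$
times a product of $l$ derivatives of $t$. If $d$ of these have order one,
then $2l-d\le|\alpha|$. The term is therefore at most
\[
C2^{j(n+2l)}|x-y'|^d(1+2^j|x-y'|)^{-M-d}\le C2^{j|\alpha|}W_j(x,y').
\]
Leibniz' rule and (\ref{W1}) finish the proof.
\end{proof}

By (\ref{closure}), it follows that
\begin{equation}\label{single}
\|\sfd_j\Phi\delta_\xi\|_p\le C2^{-j(\beta-n/p')},\qquad1\le p\le\infty .
\end{equation}
So networks lie in $L^p$ when $\beta>n/p'$, and $\Phi\nu\in L^1$ for every
finite measure $\nu$. Next is an inequality of Plancherel--P\'olya type.

\begin{lemma}\label{PP}
Let $S=\sfd_jf$, let $0<\tau<\infty$, and let $Z\subset\sph^n$ be
$2^{-j}$-separated. Then
\[
\big|(\sfw_j|S|(\zeta))_{\zeta\in Z}\big|_\tau\le C2^{jn/\tau}\|S\|_\tau,
\qquad\|S\|_\infty\le C2^{jn/\tau}\|S\|_\tau .
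\]
\end{lemma}

\begin{proof}
We claim that
\[
\big(\sfw_j|S|(\zeta)\big)^\tau\le
C2^{jn}\int(1+2^j|\zeta-y|)^{-M\min(1,\tau)}|S(y)|^\tau d\mu(y).
\]
For $\tau\ge1$ this is H\"older's inequality. For $\tau<1$, note that
$S=\widetilde\sfd_jS$, so
\[
|S(y)|\le C\sfw_j|S|(y)\le C(1+2^j|\zeta-y|)^M\,\sfw_j|S|(\zeta).
\]
Apply this to the factor $|S|^{1-\tau}$ in the integral that defines
$\sfw_j|S|(\zeta)$, and cancel. This proves the claim. Summing over $\zeta$
with (\ref{W2}) gives the first inequality. The second follows by taking $Z$
to be a single point.
\end{proof}

\subsection{Two summation lemmas}

The first lemma is a Gagliardo--Nirenberg inequality, proved by Hedberg's
method \cite{He}.

\begin{lemma}\label{hedberg}
Let $\sft_j$ be admissible, $1<p\le\infty$, $\gamma>0$, $\kappa>1$, and
$0<\tau_1,w\le\infty$. If $1/\tau=(1-1/\kappa)/p+1/(\kappa\tau_1)$, then
\[
\big\|\,|(2^{j\gamma}\sft_jf)_j|_w\big\|_\tau\le C\|f\|_p^{1-1/\kappa}
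\big\|\sup_j2^{j\kappa\gamma}|\sft_jf|\big\|_{\tau_1}^{1/\kappa}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the supremum on the right. At each point,
\[
2^{j\gamma}|\sft_jf|\le
\min\big(C2^{j\gamma}\calm f,\ 2^{-j(\kappa-1)\gamma}U\big).
\]
Summing two geometric series bounds the $\ell^w$ norm by
$C(\calm f)^{1-1/\kappa}U^{1/\kappa}$. Now apply H\"older's inequality.
\end{proof}

The second lemma is an elementary form of real interpolation.

\begin{lemma}\label{lacunary}
Let $0<u_0<u<u_1<\infty$ and $Q>1$. Let $H_k>0$ satisfy $H_{k+1}\ge QH_k$ for
all $k$, or else $H_{k+1}\le H_k/Q$ for all $k$. Suppose that, on some measure
space, $\int|F_k|^v\le t_kH_k^v$ for $v=u_0$ and $v=u_1$. Then
\[
\int\Big(\sum_k|F_k|\Big)^u\le C_{u_0,u,u_1,Q}\sum_kt_kH_k^u .
\]
\end{lemma}

\begin{proof}
Define $S\ge0$ by
$S^u=\sum_k\big(|F_k|^{u_0}H_k^{u-u_0}+|F_k|^{u_1}H_k^{u-u_1}\big)$. Then
$\int S^u\le2\sum t_kH_k^u$. Where $0<S<\infty$, we have
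$|F_k|\le S\,(H_k/S)^{1-u/v}$ for both values of $v$. Use $v=u_1$ if
$H_k\le S$, and $v=u_0$ otherwise. Two geometric series then give
$\sum|F_k|\le CS$.
\end{proof}

\subsection{Approximation of potentials}

The next result is needed only for the direct theorem.

\begin{prop}\label{potential}
Let $Y\subset Z_j$ and $t>0$. For $\xi\in Y$, let
$\Theta_\xi\in C^\infty(\sph^n)$ be supported in $B(j,\xi)$ and satisfy
$2^{jK}|\Theta_\xi|+|\sfl^K\Theta_\xi|\le t$. Put
$A=\sum_{\xi\in Y}\sfl^K\Theta_\xi$. For each integer $l\ge0$ there is a
network $g$ with at most $C2^{ln}|Y|$ centers such that
\[
\|\Phi A-g\|_u\le Ct\,2^{-(j+l)\beta}\big(2^{-jn}|Y|\big)^{1/u}
\]
whenever $1\le u<\infty$ and $\beta>n/u'$. For $l=0$ one may take $g=0$.
\end{prop}

\begin{proof}
Let $J=j+l$ and $t'=t2^{-Jn}$. We first find a set $Z\subset Z_J$ with
$|Z|\le C2^{ln}|Y|$, and a measure $\nu$ consisting of at most $C|Z|$ atoms,
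such that $A\,d\mu-\nu=\sum_{\zeta\in Z}\varepsilon_\zeta$. Here
$\varepsilon_\zeta$ is to be supported in $B(J,\zeta)\cap\sph^n$, to have total
variation at most $Ct'$, and to satisfy
\begin{equation}\label{balanced}
|\varepsilon_\zeta(\eta)|\le Ct'2^{-JK}\max_{|\alpha|\le K}
\sup_{B(J,\zeta)}|\partial^\alpha\eta|,\qquad\eta\in C^\infty(\RR^{n+1}).
\end{equation}

If $l=0$, take $Z=Y$, $\nu=0$ and
$\varepsilon_\zeta=\sfl^K\Theta_\zeta\,d\mu$. Then (\ref{balanced}) follows by
moving $\sfl^K$ onto $\eta$.

If $l>0$, let $Z$ consist of the $\zeta\in Z_J$ with
$\widetilde\chi_{J,\zeta}A\not\equiv0$, and note that $|A|\le Ct$. We use
Tchakaloff's theorem, a consequence of Carath\'eodory's theorem on convex
hulls: a finite positive measure on a compact set agrees, on the polynomials
of degree less than $K$, with a positive measure carried by at most $C_{n,K}$
points of that set. Apply it to the positive and negative parts of
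$\widetilde\chi_{J,\zeta}A\,d\mu$, and let $\varepsilon_\zeta$ be the resulting
error. This error has total variation at most $Ct'$ and annihilates those
polynomials. Taylor's formula gives (\ref{balanced}).

Now put $e=\Phi A-\Phi\nu=\sum_\zeta\Phi\varepsilon_\zeta$. For $i\le J$,
Lemma~\ref{kernel}, (\ref{balanced}) and (\ref{W1}) give
\[
|\sfd_ie|\le Ct'2^{-i\beta+(i-J)K}\sum_\zeta W_i(\cdot,\zeta)
\le Ct'2^{-i\beta+(i-J)K}\,2^{Jn}\,
\sfw_i\Big(\sum_\zeta\mathbf 1_{B(J,\zeta)}\Big).
\]
Hence $\|\sfd_ie\|_u\le Ct'2^{-i\beta+(i-J)K}2^{Jn/u'}|Z|^{1/u}$. For $i>J$ we
have
\[
|\sfd_ie|\le C2^{-i\beta}\sum_\zeta\int W_i(\cdot,y)\,d|\varepsilon_\zeta|(y).
\]
The sum has $L^1$ norm at most $Ct'|Z|$. By (\ref{W2}) at level $J$, it has
$L^\infty$ norm at most $Ct'2^{in}$. Hence
$\|\sfd_ie\|_u\le Ct'2^{-i(\beta-n/u')}|Z|^{1/u}$. Summing over all $i$ yields
$\|e\|_u\le Ct'2^{-J(\beta-n/u')}|Z|^{1/u}$, which is the required bound for
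$g=\Phi\nu$.
\end{proof}

\section{Stability}\label{stability}

In the rest of the paper, the exponents are related by
\begin{equation}\label{exponents}
\sigma=\beta-\frac n{p'}>0,\qquad\gamma=\theta+\frac nr>0,\qquad
\frac1\tau=\frac1p+\frac1r,
\end{equation}
where $0\le\theta<\sigma$ and $0<r\le\infty$. It follows that
\begin{equation}\label{identity}
\sigma-\theta=\beta-n-\gamma+n/\tau .
\end{equation}

\subsection{Local sizes of a measure}

Let $\calt(j,\xi)$ be the set of all $\eta\in C^\infty(\RR^{n+1})$ that are
supported in $B(j,\xi)$ and satisfy $|\partial^\alpha\eta|\le2^{j|\alpha|}$
for $|\alpha|\le K$. For a finite measure $\nu$ on $\sph^n$, define
\[
m(j,\xi)=\sup\{|\nu(\eta)|:\eta\in\calt(j,\xi)\}.
\]
The next lemma plays the part that the stability ratio plays in \cite{MNPW}.

\begin{lemma}\label{local}
Let $g=\Phi\nu$, $\xi\in\sph^n$ and $z\in B(j,\xi)\cap\sph^n$. Then
\[
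m(j,\xi)\le C2^{-jn}\sum_{i\le j}2^{i\beta}\,\sfw_i|g|(z)
\le C2^{j(\beta-n)}\calm g(z).
\]
\end{lemma}

\begin{proof}
For smooth $\eta$ we have
\begin{equation}\label{pairing}
\nu(\eta)=\sum_{i\le j}\int\eta\;\sfd_i\nu\,d\mu
+\sum_{i>j}\int(\sfl^K\eta)\,\sfl^{-K}\sfd_i\nu\,d\mu .
\end{equation}
If $\eta\in\calt(j,\xi)$, then $|\eta|\le1$ and $|\sfl^K\eta|\le C2^{jK}$. Since
$\sfd_i\nu=\Phi^{-1}\sfd_ig$, Lemma~\ref{kernel} and (\ref{closure}) give
\[
|\sfd_i\nu|+2^{iK}|\sfl^{-K}\sfd_i\nu|\le C2^{i\beta}\,\sfw_i|g| .
\]
We also have
\[
\int_{B(j,\xi)\cap\sph^n}W_i(x,y)\,d\mu(y)\le C2^{-jn}W_{\min(i,j)}(x,z).
\]
For $i\le j$ this follows from (\ref{W1}). For $i>j$ the integral is always
bounded, and if $|x-\xi|>2^{2-j}$ it is at most
$C2^{(i-j)n}(2^i|x-\xi|)^{-M}\le C(2^j|x-\xi|)^{-M}$. Insert these estimates in
(\ref{pairing}), and use $\sum_{i>j}2^{jK+i(\beta-K)}\le C2^{j\beta}$.
\end{proof}

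For the remainder of this section, $\nu=\sum_{\xi\in X}a_\xi\delta_\xi$ and
$g=\Phi\nu$. Choose sets $X_0\subset X_1\subset\cdots\subset X$ such that $X_j$
is a $2^{-j}$-net of $X$. Then $X_j=X$ for large $j$. Put
\[
\cali=\{(j,\xi):j\ge0,\ \xi\in X_j\},\qquad b(\xi)=\min\{j:\xi\in X_j\}.
\]

\begin{lemma}\label{upper}
If $\sft_j$ is admissible, then
\[
2^{j\gamma}\|\sft_jg\|_\tau\le
C2^{-j(\sigma-\theta)}\big|(m(j,\xi))_{\xi\in X_j}\big|_\tau .
\]
\end{lemma}

\begin{proof}
Let $T'_j$ be the extended kernel of $2^{j\beta}\Phi\sft_j$, and let
$\widetilde\chi_{j,\xi}$ be the partition of unity for the net $X_j$ of $X$.
By Lemma~\ref{kernel}, the function $\widetilde\chi_{j,\xi}\,T'_j(x,\cdot)$ lies
in $CW_j(x,\xi)\,\calt(j,\xi)$. Therefore
\[
|\sft_jg(x)|=2^{-j\beta}\Big|\sum_{\xi\in X_j}
\nu\big(\widetilde\chi_{j,\xi}T'_j(x,\cdot)\big)\Big|
\le C2^{-j\beta}\sum_{\xi\in X_j}m(j,\xi)W_j(x,\xi).
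\]
Apply (\ref{W2}) and (\ref{identity}).
\end{proof}

\subsection{Principal pairs}

We call $(j,\xi)\in\cali$ \emph{principal} if $j=b(\xi)$, or if the annulus
\begin{equation}\label{annulus}
2^{-j-1}\le|y-\xi|\le2^{2-j}
\end{equation}
contains a point of $X$. Let $\calp$ be the set of principal pairs.

\begin{lemma}\label{count}
We have $|\calp|\le C|X|$ and
$\big|(2^{j\theta})_{(j,\xi)\in\calp}\big|_r\le
C\big|(q_\xi^{-\theta})_{\xi\in X}\big|_r$.
\end{lemma}

\begin{proof}
We assign to each $(j,\xi)\in\calp$ a center $\omega$ with
\begin{equation}\label{charge}
|j-b(\omega)|\le2,\qquad|\xi-\omega|<2^{3-j}.
\end{equation}
If $j=b(\xi)$, take $\omega=\xi$. Otherwise some $\xi'\in X$ lies in
(\ref{annulus}). Choose $\zeta\in X_{j+1}$ with $|\zeta-\xi'|<2^{-j-1}$, so that
$0<|\zeta-\xi|<2^{3-j}$. Let $\omega$ be one of $\xi,\zeta$ at which $b$ is
largest. Then $b(\omega)\le j+1$. Both points lie in $X_{b(\omega)}$, so
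$2^{-b(\omega)}\le|\zeta-\xi|<2^{3-j}$. This proves (\ref{charge}).

Since $X_j$ is $2^{-j}$-separated, (\ref{charge}) shows that each $\omega$ is
assigned to a bounded number of pairs. It remains to see that
$2^{b(\omega)}\le C/q_\omega$. This is clear if $b(\omega)=0$. If $b(\omega)>0$,
then $\omega$ is within $2^{1-b(\omega)}$ of a point of $X_{b(\omega)-1}$, and
that point is not $\omega$.
\end{proof}

\begin{prop}\label{principal}
If $1<p\le\infty$, then
\[
\big|(2^{-j(\sigma-\theta)}m(j,\xi))_{\calp}\big|_\tau\le
C\big|(q_\xi^{-\theta})_{\xi\in X}\big|_r\,\|g\|_p .
\]
\end{prop}

\begin{proof}
Define $V=\max_{(j,\xi)\in\calp}2^{j\gamma}\mathbf 1_{B(j,\xi)}$ on $\sph^n$.
Since $\gamma-n/r=\theta$, we have $\|V\|_r\le C|(2^{j\theta})_\calp|_r$. By
Lemma~\ref{local} and (\ref{identity}),
\[
2^{-j(\sigma-\theta)}m(j,\xi)\le C2^{j(\gamma-n/\tau)}\calm g(z),\qquad
z\in B(j,\xi)\cap\sph^n .
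\]
If $\tau=\infty$, then $p=r=\infty$, and Lemma~\ref{count} completes the proof.
Otherwise raise this to the power $\tau$, average over $z$, and sum:
\[
\sum_\calp\big(2^{-j(\sigma-\theta)}m(j,\xi)\big)^\tau
\le C\int(\calm g)^\tau\sum_\calp2^{j\gamma\tau}\mathbf 1_{B(j,\xi)}\,d\mu
\le C\int(V\calm g)^\tau d\mu .
\]
The last step uses the bounded overlap at each level, together with
$\gamma>0$. By H\"older's inequality, $\|V\calm g\|_\tau\le C\|V\|_r\|g\|_p$.
Now apply Lemma~\ref{count}.
\end{proof}

\subsection{Isolated clusters}

We now show that the principal pairs control all the others.

\begin{prop}\label{cluster}
Let $0<s\le\beta$, and suppose that $s$ is not an integer. Then, for
$0<\tau\le\infty$,
\[
\big|(2^{-js}m(j,\xi))_{\cali}\big|_\tau\le
C\big|(2^{-js}m(j,\xi))_{\calp}\big|_\tau .
\]
\end{prop}

\begin{proof}
Let $k=\lfloor s\rfloor$, and fix $\xi\in X$. The levels $j\ge b(\xi)$ for which
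$(j,\xi)$ is not principal fall into maximal runs $j_0<j<j_1$. Here
$(j_0,\xi)\in\calp$, and either $(j_1,\xi)\in\calp$ or $j_1=\infty$. Fix one
nonempty run. Its annuli (\ref{annulus}) overlap and contain no centers. Hence
every point of $X\cap B(j_0,\xi)$ is within $2^{-j_1}$ of $\xi$, and is equal to
$\xi$ if $j_1=\infty$. In the latter case, terms involving $j_1$ are to be
omitted below.

Let $j_0<j<j_1$ and $\eta\in\calt(j,\xi)$. Let $P$ be the Taylor polynomial of
$\eta$ at $\xi$ of degree $k$. Then
\begin{equation}\label{split}
\eta=\chi_{j_0,\xi}\,P+\chi_{j_1,\xi}\,(\eta-P)\qquad\mbox{on }X.
\end{equation}
Indeed, both cutoffs equal $1$ on $X\cap B(j_0,\xi)$, and all three terms
vanish outside $B(j_0,\xi)$.

Let $|\alpha|\le K$. The coefficient of $(y-\xi)^{\alpha'}$ in $P$ is at most
$2^{j|\alpha'|}$ in modulus, so
\[
|\partial^\alpha P|\le C2^{(j-j_0)k}\,2^{j_0|\alpha|}\qquad
\mbox{on }B(j_0,\xi).
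\]
Moreover,
\[
|\partial^\alpha(\eta-P)|\le C2^{-(j_1-j)(k+1)}\,2^{j_1|\alpha|}\qquad
\mbox{on }B(j_1,\xi).
\]
For $|\alpha|\le k$ this is Taylor's formula, since $k+1\le K$. For
$|\alpha|>k$ it holds because
$|\partial^\alpha(\eta-P)|=|\partial^\alpha\eta|\le2^{j|\alpha|}$. By Leibniz'
rule, the two terms on the right of (\ref{split}) lie in
$C2^{(j-j_0)k}\calt(j_0,\xi)$ and $C2^{-(j_1-j)(k+1)}\calt(j_1,\xi)$,
respectively.

Apply $\nu$ to (\ref{split}) and take the supremum over $\eta$. With
$d_j=2^{-js}m(j,\xi)$, we obtain
\[
d_j\le C2^{-(j-j_0)(s-k)}d_{j_0}+C2^{-(j_1-j)(k+1-s)}d_{j_1}.
\]
Because $k<s<k+1$, the $\ell^\tau$ norm of $d_j$ over the run is at most
$C(d_{j_0}+d_{j_1})$. Each principal pair is an endpoint of at most two runs,
and the result follows.
\end{proof}

\section{Bernstein inequalities and inverse theorems}\label{theorems}

\subsection{Bernstein inequalities}

We can now prove the main result.

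\begin{theorem}\label{main}
Let $n\ge2$ and $1<p\le\infty$. Let $\phi$ have order $\beta$, with
$\sigma=\beta-n/p'>0$. Let $0\le\theta<\sigma$, $0<r,w\le\infty$,
$\gamma=\theta+n/r>0$ and $1/\tau=1/p+1/r$. If $\theta=0$, assume that $\sigma$
is not an integer. Then, for every finite $X\subset\sph^n$ and every
$g\in\calg_{\phi,X}$,
\begin{equation}\label{main_est}
\|g\|_{F^\gamma_{\tau,w}}\le
C\big|(q_\xi^{-\theta})_{\xi\in X}\big|_r\,\|g\|_p,
\end{equation}
where $C=C(n,\phi,p,\theta,r,w)$. In particular, if $\sigma$ is not an integer,
then for all $\gamma>0$
\begin{equation}\label{free_est}
\|g\|_{B^\gamma_{\tau,\tau}}\le CN^{\gamma/n}\|g\|_p,\qquad g\in\Sigma_N,\quad
\frac1\tau=\frac1p+\frac\gamma n .
\end{equation}
When $\tau\ge1$, both bounds also hold for $\|g\|_{H^\tau_\gamma}$.
\end{theorem}

\begin{proof}
The hypotheses allow us to choose $\kappa>1$ so that $s=\sigma-\kappa\theta$ is
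positive and is not an integer. The exponents $\kappa\theta$, $r/\kappa$,
$\kappa\gamma$ and $\tau_1=(1/p+\kappa/r)^{-1}$ again satisfy
(\ref{exponents}). Let $\sft_j$ be admissible. Applying Lemma~\ref{upper},
Proposition~\ref{cluster} and Proposition~\ref{principal} with these exponents,
we get
\begin{align*}
\big\|\sup_j2^{j\kappa\gamma}|\sft_jg|\big\|_{\tau_1}
&\le\big|(2^{j\kappa\gamma}\|\sft_jg\|_{\tau_1})_j\big|_{\tau_1}
\le C\big|(2^{-js}m(j,\xi))_\cali\big|_{\tau_1}\\
&\le C\big|(q_\xi^{-\kappa\theta})\big|_{r/\kappa}\|g\|_p
=C\big|(q_\xi^{-\theta})\big|_r^\kappa\,\|g\|_p .
\end{align*}
Lemma~\ref{hedberg} then gives
\[
\big\|\,|(2^{j\gamma}\sft_jg)_j|_w\big\|_\tau\le
C\big|(q_\xi^{-\theta})\big|_r\|g\|_p .
\]
The choice $\sft_j=\sfd_j$ yields (\ref{main_est}), and (\ref{free_est}) is the
case $\theta=0$, $w=\tau$. For the last statement take $w=1$ and
$\sft_j=2^{-j\gamma}\sfl^\gamma\sfd_j$, for which
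$\sum_j2^{j\gamma}\sft_jg=\sfl^\gamma g$.
\end{proof}

\begin{remark}\label{p1}
\rm For $p=1$ and $0<\theta<\beta$, a simpler argument gives the factor
$|X|^{1/r}q^{-\theta}$. Averaging the first bound in Lemma~\ref{local} over $z$
gives $\sum_{\xi\in X_j}m(j,\xi)\le C2^{j\beta}\|g\|_1$. Taking $2^{-j}$
comparable to a small multiple of $q$ shows that
$|a|_1\le Cq^{-\beta}\|g\|_1$. Also, $\sum_{\xi\in X_j}m(j,\xi)\le C|a|_1$ for
all $j$. By Lemma~\ref{upper} and H\"older's inequality,
\[
2^{j\gamma}\|\sft_jg\|_\tau\le
C|X|^{1/r}2^{j(\theta-\beta)}\min(2^j,q^{-1})^\beta\|g\|_1 .
\]
Every $\ell^w$ norm of the right side is at most
$C|X|^{1/r}q^{-\theta}\|g\|_1$. For $r=\infty$, this recovers the case $p=1$ of
(\ref{old}).
\end{remark}

We turn to the case excluded from Theorem~\ref{main}.

\begin{theorem}\label{resonant}
Let $1<p\le\infty$, let $\phi$ have order $\beta$, and suppose that
$\sigma=\beta-n/p'$ is a positive integer. Let $\gamma>0$ and
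$1/\tau=1/p+\gamma/n$.
\begin{enumerate}
\item[\rm(a)] For all $g\in\Sigma_N$,
$\|g\|_{B^\gamma_{\tau,p}}\le CN^{\gamma/n}\|g\|_p$.
\item[\rm(b)] The set $\{g\in\Sigma_{2\sigma}:\|g\|_p\le1\}$ is unbounded in
$B^\gamma_{\tau,w}$ for every $w<p$, in $F^\gamma_{\tau,w}$ for every $w$, and,
if $\tau>1$, in $H^\tau_\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $d(j,\xi)=2^{-j\sigma}m(j,\xi)$. By Lemma~\ref{upper} with $\theta=0$,
we must bound the $\ell^p$ norm in $j$ of the $\ell^\tau$ norm in $\xi$ of $d$.
Since $\tau<p$, Proposition~\ref{principal} handles the principal pairs.

For $(j,\xi)\in\cali\setminus\calp$, consider the shell
$\{z\in\sph^n:2^{-j}\le|z-\xi|\le2^{1-j}\}$. It has measure at least $c2^{-jn}$,
and its points satisfy $2^{-j-1}\le\dist(z,X)\le2^{1-j}$. Hence these shells,
taken over all levels, have bounded overlap. By Lemma~\ref{local},
$d(j,\xi)\le C2^{-jn/p}\calm g$ on the shell. It follows that
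$|(d(j,\xi))_{\cali\setminus\calp}|_p\le C\|g\|_p$. As $|X_j|\le N$, passing from
$\ell^p$ to $\ell^\tau$ at each level costs at most
$N^{1/\tau-1/p}=N^{\gamma/n}$.

(b) Let $e=(0,\dots,0,1)$, $J\ge1$ and $\epsilon=2^{-J}$. Put $g=\Phi\nu$, where
\[
\nu=\epsilon^{-\sigma}\sum_{l=0}^{2\sigma-1}(-1)^l\delta_{\xi_l},\qquad
\xi_l=\Big(\epsilon\cos\frac{\pi l}\sigma,\ \epsilon\sin\frac{\pi l}\sigma,\
0,\dots,0,\ \sqrt{1-\epsilon^2}\Big).
\]
Note that $|\xi_l-e|\le2\epsilon$. A polynomial of degree less than $\sigma$
restricts to a trigonometric polynomial of degree less than $\sigma$ on the
circle carrying the $\xi_l$, so $\nu$ annihilates it.

We first bound $\|g\|_p$. By (\ref{single}),
$\sum_{j>J}\|\sfd_jg\|_p\le C$. For $j\le J$, Taylor's formula at $e$ and
Lemma~\ref{kernel} give
\begin{equation}\label{blocks}
|\sfd_jg(x)|\le C2^{j(\sigma-\beta)}W_j(x,e)=C2^{jn/p}(1+2^j|x-e|)^{-M}.
\end{equation}
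If $p<\infty$, the sum over $j\le J$ is at most $C(\epsilon+|x-e|)^{-n/p}$,
whose $L^p$ norm is at most $CJ^{1/p}$. If $p=\infty$, observe that
$\sfd_jg(e)=0$, because the $\xi_l$ are equidistant from $e$ and the
coefficients sum to zero. On great circles, $\sfd_jg$ is a uniformly bounded
trigonometric polynomial of degree at most $2^j$. The classical Bernstein
inequality gives $|\sfd_jg(x)|\le C2^j|x-e|$. Together with (\ref{blocks}), this
shows that the sum over $j\le J$ is bounded. In both cases,
\[
\|g\|_p\le CJ^{1/p}.
\]

Next we bound $v_i=2^{i\gamma}\|\sfd_ig\|_\tau$ from below. Since
$\sfd_i\nu=\Phi^{-1}\widetilde\sfd_i\sfd_ig$, Lemmas~\ref{kernel} and~\ref{PP}
give
\[
\|\sfd_i\nu\|_\infty+2^{iK}\|\sfl^{-K}\sfd_i\nu\|_\infty
\le C2^{i\beta}\|\sfd_ig\|_\infty\le C2^{i(\sigma+n)}v_i .
\]
For $0\le j<J$, let
$\eta(y)=\chi_{j,e}(y)\operatorname{Re}(y_1+\sqrt{-1}\,y_2)^\sigma$. Then
$\nu(\eta)=2\sigma$, and
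$\|\eta\|_1+2^{-jK}\|\sfl^K\eta\|_1\le C2^{-j(\sigma+n)}$. Because
$K>\sigma+n+1$, (\ref{pairing}) yields
\[
1\le C\sum_i2^{-|i-j|}v_i,\qquad0\le j<J .
\]
Convolution with $2^{-|i|}$ is bounded on $\ell^w$ for every $w>0$. Hence
$\|g\|_{B^\gamma_{\tau,w}}=|v|_w\ge cJ^{1/w}$. For $w<p$, it follows that
$\|g\|_{B^\gamma_{\tau,w}}/\|g\|_p\to\infty$ as $J\to\infty$.

Finally, let $1/u=1/p+\gamma/(2n)$. Lemma~\ref{hedberg} with $\kappa=2$ gives
\[
\|g\|^2_{B^{\gamma/2}_{u,u}}\le C\|g\|_p\|g\|_{F^\gamma_{\tau,\infty}}.
\]
Since $u<p$, what we have just proved, applied with $\gamma/2$, shows that
$\|g\|_{F^\gamma_{\tau,\infty}}/\|g\|_p\to\infty$. The norm of
$F^\gamma_{\tau,\infty}$ is dominated by that of $F^\gamma_{\tau,w}$. For
$\tau>1$ it is also dominated by that of $H^\tau_\gamma$, because
$2^{j\gamma}|\sfd_jg|\le C\calm(\sfl^\gamma g)$.
\end{proof}

\subsection{Direct theorems}

In this subsection and the next, $1<p<\infty$, $\beta>n/p'$, $\gamma>0$ and
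$1/\tau=1/p+\gamma/n$. Put $E_N(f)_p=\dist_{L^p}(f,\Sigma_N)$. Let $A^\gamma_p$
be the space of all $f\in L^p$ for which
\[
\|f\|_{A^\gamma_p}=\|f\|_p+\big|(2^{k\gamma}E_{2^{kn}}(f)_p)_{k\ge0}\big|_\tau
\]
is finite. Since $E_N$ is monotone in $N$, this is the summability condition
stated in the introduction. The idea of distributing centers among the terms
of a multiscale expansion according to their size comes from \cite{DR}.

\begin{theorem}\label{direct}
If $0<\gamma<\beta$, then
$\|f\|_{A^\gamma_p}\le C\|f\|_{B^\gamma_{\tau,\tau}}$. This holds whether or not
$\sigma$ is an integer.
\end{theorem}

\begin{proof}
For $\xi\in Z_j$, put
\[
c_{j,\xi}=2^{-jn/p}\,\sfw_j|\sfd_jf|(\xi),\qquad
\Theta_{j,\xi}=\widetilde\chi_{j,\xi}\,\sfl^{-K}\Phi^{-1}\sfd_jf .
\]
Then $\sfd_jf=\sum_\xi\Phi\sfl^K\Theta_{j,\xi}$, and
$|c|_\tau\le C\|f\|_{B^\gamma_{\tau,\tau}}$ by Lemma~\ref{PP}. Applying
Lemma~\ref{kernel} to $2^{j(K-\beta)}\sfl^{-K}\Phi^{-1}\widetilde\sfd_j$ gives
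\[
2^{jK}|\Theta_{j,\xi}|+|\sfl^K\Theta_{j,\xi}|\le
C2^{j(\beta+n/p)}c_{j,\xi}.
\]
List the pairs with $c_{j,\xi}\ne0$ in decreasing order of $c_{j,\xi}$. For
$k\ge0$, let $\Lambda_k$ consist of those whose rank lies in
$[2^{kn},2^{(k+1)n})$. Let $t_k$ be the largest value of $c$ on $\Lambda_k$, or
$0$ if $\Lambda_k$ is empty. Then
\begin{equation}\label{ranks}
\big|(2^{kn/\tau}t_k)_k\big|_\tau\le C|c|_\tau\le
C\|f\|_{B^\gamma_{\tau,\tau}} .
\end{equation}

Fix $\rho$ with $\gamma/\beta<\rho<1$, and fix $p_1\in(p,\infty)$ with
$\beta>n/p_1'$. Given $J$, apply Proposition~\ref{potential} to each nonempty
set $Y_{j,k}=\{\xi:(j,\xi)\in\Lambda_k\}$, with $t=C2^{j(\beta+n/p)}t_k$ and
$l=\lceil\rho(J-k)_+\rceil$. Use the zero network when $k\ge J$. The sum $g$ of
all the networks obtained has at most
\[
C\sum_{k<J}2^{kn}2^{\rho(J-k)n}\le C2^{Jn}
\]
centers. For $u=1$ and $u=p_1$, the errors $e_{j,k}$ satisfy
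\[
\int|e_{j,k}|^ud\mu\le2^{-jn}|Y_{j,k}|\,
\big(Ct_k2^{-\rho\beta(J-k)_+}2^{jn/p}\big)^u .
\]
For fixed $k$, Lemma~\ref{lacunary} applies to the sum over $j$ and gives
\[
\Big\|\sum_j|e_{j,k}|\Big\|_p\le Ct_k2^{-\rho\beta(J-k)_+}2^{kn/p}.
\]
By (\ref{ranks}), the right side is summable in $k$. So $\sum_{j,k}e_{j,k}$
converges in $L^p$, in any order, and its sum is $f-g$. Therefore
\[
2^{J\gamma}\|f-g\|_p\le
C\sum_k2^{\gamma(J-k)-\rho\beta(J-k)_+}\;2^{kn/\tau}t_k .
\]
Since $0<\gamma<\rho\beta$, the right side is the convolution of the sequence in
(\ref{ranks}) with one that decays geometrically in both directions. Its
$\ell^\tau$ norm in $J$ is thus at most $C\|f\|_{B^\gamma_{\tau,\tau}}$. For
$J=0$ we have $g=0$, which bounds $\|f\|_p$. A fixed shift of $J$ absorbs the
constant in the number of centers.
\end{proof}

\subsection{Inverse theorems and Besov spaces}

\begin{theorem}\label{inverse}
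If $\sigma$ is not an integer, then
$\|f\|_{B^\gamma_{\tau,\tau}}\le C\|f\|_{A^\gamma_p}$ for every $\gamma>0$.
\end{theorem}

\begin{proof}
Let $0\ne f\in A^\gamma_p$. Put $\epsilon_0=2\|f\|_p$ and
$\epsilon_{k+1}=E_{2^{kn}}(f)_p+4^{-k\gamma}\|f\|_p$ for $k\ge0$. This sequence
is positive and nonincreasing, and
$|(2^{k\gamma}\epsilon_k)_k|_\tau\le C\|f\|_{A^\gamma_p}$. Choose
$g_k\in\Sigma_{2^{kn}}$ with $\|f-g_k\|_p\le\epsilon_{k+1}$, and let $g_{-1}=0$.
Then $g_k-g_{k-1}$ has at most $2^{kn+1}$ centers, and its $L^p$ norm is at most
$2\epsilon_k$.

Give $\{0,1,\dots\}\times\sph^n$ the measure that equals $2^{jn}\mu$ on
$\{j\}\times\sph^n$, and set
\[
F_k(j,x)=2^{-jn/p}\,\sfd_j(g_k-g_{k-1})(x).
\]
For $0<v<p$, the $L^v$ norm of $F_k$ is the norm of $g_k-g_{k-1}$ in
$B^{n/v-n/p}_{v,v}$. Fix $0<u_0<\tau<u_1<p$. By (\ref{free_est}),
\[
\int|F_k|^v\le2^{kn}H_k^v\quad(v=u_0,u_1),\qquad H_k=C2^{-kn/p}\epsilon_k .
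\]
The $H_k$ decrease geometrically, and $\sum_kF_k(j,x)=2^{-jn/p}\sfd_jf(x)$.
Lemma~\ref{lacunary} gives
\[
\|f\|_{B^\gamma_{\tau,\tau}}^\tau\le C\sum_k2^{kn}H_k^\tau
\le C\sum_k(2^{k\gamma}\epsilon_k)^\tau,
\]
as required.
\end{proof}

The hypotheses of the last two theorems are necessary as well as sufficient.

\begin{cor}\label{character}
Let $n\ge2$ and $1<p<\infty$, and let $\phi$ have order $\beta>n/p'$. Let
$\gamma>0$ and $1/\tau=1/p+\gamma/n$. Then
\begin{enumerate}
\item[\rm(a)] $B^\gamma_{\tau,\tau}\subset A^\gamma_p$ if and only if
$\gamma<\beta$;
\item[\rm(b)] $A^\gamma_p\subset B^\gamma_{\tau,\tau}$ if and only if
$\beta-n/p'$ is not an integer.
\end{enumerate}
\end{cor}

\begin{proof}
Only necessity remains to be shown.

(a) Let $g\in\calg_{\phi,X}$ with $|X|\le N$. Then $1-g=\Phi\nu$, where
$\nu=\hat\phi(0)^{-1}\mu-\sum a_\xi\delta_\xi$. Choose $j$, with $2^{jn}\le CN$,
so large that $B(j,z)\cap X=\emptyset$ for all $z$ in at least half of the
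sphere. For these $z$, testing with $\chi_{j,z}$ gives $m(j,z)\ge c2^{-jn}$.
Lemma~\ref{local} then gives $\calm(1-g)(z)\ge c2^{-j\beta}$. Hence
$E_N(1)_p\ge cN^{-\beta/n}$, and the constant function $1$ is not in
$A^\gamma_p$ if $\gamma\ge\beta$.

(b) Both spaces are quasi-Banach spaces, continuously embedded in the
distributions. By the closed graph theorem, an inclusion between them is
bounded. If $\sigma$ is an integer, then $\|g\|_{A^\gamma_p}\le C\|g\|_p$ on
$\Sigma_{2\sigma}$. So the inclusion would contradict
Theorem~\ref{resonant}(b).
\end{proof}

\begin{remark}\label{perturb}
\rm Let $\phi=G_\beta+G_\beta*\psi$, where $\psi\in L^1$ is zonal and
$1+\hat\psi(\ell)\ne0$ for all $\ell$. As observed in \cite[\S6.2]{MNPW}, the
operator $f\mapsto f+\psi*f$ is an injective compact perturbation of the
identity. It is therefore invertible on $L^u$, $1\le u\le\infty$. It commutes
with $\sfl$ and $\sfd_j$, and it maps $\calg_{G_\beta,X}$ onto $\calg_{\phi,X}$.
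Consequently, every result of section~\ref{theorems} about $H^\tau_\gamma$ or
$B^\gamma_{\tau,w}$ with $\tau\ge1$ holds for such $\phi$, too.
\end{remark}

\section{Concluding Remarks}

The classical thin-plate spline $(1-t)\log(1-t)$ on $\sph^2$ has $\beta=4$ and
$\sigma=2+2/p$. For $0<\gamma<4$ and $1<p<\infty$, its approximation space
$A^\gamma_p$ equals $B^\gamma_{\tau,\tau}$ except when $p=2$. In $L^2$ it is
strictly larger. We have not identified $A^\gamma_p$ in such exceptional cases.
Nor do we prove an inequality depending on $N$ alone for $p=1$, or for the
$C^\infty$ kernels that are also treated in \cite{MNPW}. The Euclidean examples
in \cite{Ni} suggest that (\ref{new}) is false for those kernels.

Exceptional exponents have a precedent in one variable. Pekarskii and Stahl
\cite{PS} showed that the Bernstein inequality for rational functions in
$L^p(-1,1)$, $p<1$, holds when $1/p$ is not an integer, and it fails otherwise.
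Alternating signs on a shrinking polygon also appear in
\cite[Remark~4.4.1]{Ni}, where the number of vertices tends to infinity. In
Theorem~\ref{resonant} that number is fixed, and the failure comes from the
number of scales.

Several devices in the proofs are borrowed. The use of localized spectral
operators to study networks follows \cite{MNPW}. Lemma~\ref{count} is a form of
the familiar fact that a tree with $N$ leaves consists of $O(N)$ unbranched
chains; dyadic rings are used in a similar spirit in \cite{CDPX}. Bounding a
geometric sum of indicator functions by its largest term, as in
Proposition~\ref{principal}, is standard in $N$-term wavelet approximation
\cite{Te}. The step that makes these devices apply to free centers is
Proposition~\ref{cluster}.

\end{document}
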